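\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Normalizing HST Splittings by Least Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bachman's theorem that the thin levels of a strongly irreducible Heegaard-Scharlemann-Thompson (HST) splitting can be made normal and its thick levels almost normal. Call a surface {\it forked} if simplifying it relative to the 1-skeleton can end in two different ways. We show that a forked copy of a thick level which has least weight is almost normal, up to an isotopy preserving the 1-skeleton.

The proof uses no sweepouts, no thin position, and no hypothesis on normal 2-spheres. We also point out a degenerate case in which the original statement needs a proviso.
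\end{abstract}
\maketitle

\section{Introduction}

Haken's normalization of an incompressible surface \cite{haken:61} is a least weight argument: one makes the surface meet the 1-skeleton as few times as possible. Rubinstein \cite{rubinstein} discovered that strongly irreducible Heegaard surfaces also have a normal form, if one exceptional piece is allowed. Minimizing weight does not find it, since a Heegaard surface of a closed manifold can be moved off the 1-skeleton altogether. Rubinstein used iterated sweepouts instead. Stocking \cite{stocking}, building on Thompson's treatment of the 3-sphere \cite{thompson}, used thin position, and King \cite{king} shortened her proof. In 2003 Bachman \cite{bachman} extended the theorem to HST splittings.

Later arguments are organized around the disks along which a surface can be simplified. Johnson \cite{johnson} applies thin position to paths in a complex of surfaces. Bachman, Derby-Talbot and Sedgwick \cite{bdts} apply it to sequences of compressions, and then sweep the resulting surface across the 2-skeleton. Their proof, which treats a single strongly irreducible surface, is the simplest we know and the closest to ours.

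The purpose of this paper is to show that a least weight argument does work, once it is restricted to the right class of surfaces. An HST splitting cuts a manifold into compression bodies along alternating {\it thin} and {\it thick} levels. The compression bodies adjacent to a thick level make up its {\it block}. A thick level is {\it degenerate} if its block is a product between normally parallel normal surfaces and it is a level surface of that product. We prove the following:

\medskip
\noindent {\bf Theorem \ref{t:main}} {\it Let $M$ ($\neq B^3, S^3$) be an irreducible submanifold of a triangulated 3-manifold $X$, with normal or almost normal boundary. Let $\{F_i\}$ be a strongly irreducible HST splitting of $M$.
\begin{enumerate}
\item The splitting can be isotoped in $M$, fixing the normal components of $\partial M$, so that all thin levels are normal.
\item Once the thin levels are normal, each non-degenerate thick level is isotopic within its block to an almost normal surface.
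\item If $\partial X=\emptyset$, each degenerate thick level is isotopic in $X$ to an almost normal surface.
\end{enumerate}}
\medskip

This is the main theorem of \cite{bachman} (Theorem 9.2 there), without the assumption that $M$ has at most one maximal normal 2-sphere. Degenerate levels are not singled out in \cite{bachman}, but they have to be. Example \ref{e:product} shows that (3) fails if $X$ may have boundary, or if the isotopy must stay in $M$.

The proof is simpler than the earlier ones in the following ways.

\begin{itemize}
\item There is no thin position. In \cite{bachman} one minimizes over splittings relative to the 1-skeleton, and in \cite{bdts} over sequences of surfaces. Here we minimize the weight of one surface (Theorem \ref{t:fork}). An essential compression is never carried out; we only record its side.

\item There is no sweep across the 2-skeleton. The generic isotopy, labelled intervals and case analysis of saddles in \cite[\S 4]{bdts} are replaced by one outermost arc move (Lemma \ref{l:faces}).

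\item The work inside a tetrahedron is elementary. We need neither Scharlemann's local detection theorem and no nesting lemma \cite{scharlemann}, used in \cite{bachman} and \cite{king} respectively, nor the classification of normal curves.

\item One argument handles all three kinds of thick level: those which compress to both sides, to one side, and to neither.
\end{itemize}

Several ingredients are borrowed. The order of the steps (edges, faces, tetrahedra) is that of \cite{bachman} and \cite{bdts}. The three facts about pairs of disks used in Theorem \ref{t:fork}, the finger moves of Lemma \ref{l:finger}, and a form of Lemma \ref{l:local} appear in \cite{bdts}; see also \cite{johnson}, \cite{king} and, for disks on the same side, McCullough \cite{mccullough}. Theorem \ref{t:an} is known from \cite{bachman} and \cite{bdts}, and its octagon case goes back to \cite{thompson}; we prove it from scratch. The move in Lemma \ref{l:faces} is familiar from proofs of Haken's lemma \cite{haken:68}. Finally, a least weight forked surface is the minimal counterexample in the usual proof of Newman's diamond lemma \cite{newman}, which Hog-Angeloni and Matveev \cite{hm} applied to decompositions of 3-manifolds.

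\section{Background material.}

We work in the PL category and in general position. Orientability is not assumed. The manifolds $M$ and $N$ are compact and connected, and their boundaries may be empty. We write $|Y|$ for the number of components of $Y$.

Let $F$ be a closed, possibly disconnected surface. Attach 2-handles to $F \times I$ along $F \times \{1\}$, and fill every boundary sphere on that side with a ball. The result is a {\it compression body}, with $\partial_+=F \times \{0\}$. It is {\it trivial} if it is a product. Each of its components is irreducible, and either is a ball, is a product, or contains a compressing disk for $\partial_+$.

\begin{dfn}
\cite{bachman} An {\it HST splitting} of $M$ is a sequence $\{F_i\}_{i=0}^n$ of disjoint closed surfaces, with $\partial M=F_0 \amalg F_n$, which has the following properties.
\begin{enumerate}
\item For odd $i<n$, the surface $F_i$ cuts the region between $F_{i-1}$ and $F_{i+1}$ into two compression bodies with $\partial_+=F_i$. They are both trivial or both non-trivial.
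\item If $n$ is odd, the region between $F_{n-1}$ and $F_n$ is a non-trivial compression body with $\partial_+=F_n$.
\end{enumerate}
These regions are the {\it blocks}. Surfaces of odd index are {\it thick levels}, and the others are {\it thin levels}. The splitting is {\it strongly irreducible} if no block contains disjoint compressing disks on opposite sides of its thick level.
\end{dfn}

By definition, thin levels have no sphere components. We quote one result about them.

\begin{thm}
\label{t:st}
{\rm [Casson-Gordon \cite{cg}, Scharlemann-Thompson \cite{st}]} In a strongly irreducible HST splitting of $M$ the thin levels are incompressible in $M$.
\end{thm}

\section{Forked surfaces in a pair, $(N,K)$}
\label{s:fork}

In this section $N$ is an irreducible 3-manifold and $K \subset N$ is a properly embedded finite graph such that $N-K$ is irreducible. We fix a closed, connected, separating surface $H$ in the interior of $N$, and assume:
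\begin{itemize}
\item[($*$)] $H$ does not lie in a ball, and does not have disjoint compressing disks on opposite sides.
\end{itemize}
In particular $H$ is not a sphere. Call its sides {\it upper} and {\it lower}. A {\it position} of $H$ is a surface $F$ isotopic to $H$ and transverse to $K$, with the names of the sides carried along. Its {\it weight} is $|F \cap K|$. A {\it $K$-isotopy} is an ambient isotopy of $N$ which preserves $K$ and its vertices.

\begin{dfn}
A {\it $K$-compressing disk} for $F$ is a compressing disk for $F-K$ in $N-K$. An {\it edge disk} is a disk $E$ whose boundary consists of the arc $E \cap F$ and the arc $E \cap K$, the latter interior to an edge. Both kinds are called {\it $K$-disks}. The {\it trace} of a $K$-disk is its intersection with $F$.

We say $F$ is {\it strongly irreducible with respect to $K$} if it has $K$-disks on both sides, and every upper one meets every lower one at some point not in $K$.
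\end{dfn}

If $E$ is an edge disk, the frontier of a neighborhood of $E$ in its side of $F$ is a $K$-compressing disk. We denote it by $\hat E$.

\begin{dfn}
Let $D$ be a $K$-compressing disk for a position $F$. The {\it reduction} $F/D$ is defined as follows.
\begin{enumerate}
\item If $\partial D$ is essential in $F$, then $F/D$ is a {\it sign}: the symbol $+$ if $D$ is upper, and the symbol $-$ if $D$ is lower.
\item If $\partial D$ bounds a disk $D^* \subset F$, then $F/D=(F-D^*) \cup D$.
\end{enumerate}
\end{dfn}

In case (2) the sphere $D \cup D^*$ bounds a ball, which by ($*$) does not contain the rest of $F$. Hence $F/D$ is a position of $H$. It has smaller weight than $F$, since $D^*$ meets $K$. For example, $F/\hat E$ is the result of pushing $F$ across the edge disk $E$.

We also use the formula in (2) for a disk $D \subset N-K$ with $D \cap F=\partial D$ when $D^*$ misses $K$. In that case $F/D$ is $K$-isotopic to $F$, because $N-K$ is irreducible.

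\begin{dfn}
A position {\it reduces to} anything obtained from it by finitely many reductions and $K$-isotopies. An {\it outcome} of $F$ is a sign to which $F$ reduces, or the $K$-isotopy class of a position without $K$-disks to which $F$ reduces. A sign is its own outcome. We say $F$ is {\it forked} if it has more than one outcome.
\end{dfn}

Since reductions lower weight, every position has an outcome.

\begin{thm}
\label{t:fork}
If $F$ has least weight among the forked positions of $H$, then $F$ is strongly irreducible with respect to $K$.
\end{thm}

\begin{proof}
For each $K$-compressing disk $D$, the reduction $F/D$ has exactly one outcome, which we call $o(D)$. As $F$ is forked, the function $o$ takes at least two values. We establish three properties of it.

\medskip
(a) {\it If $D$ and $E$ are disjoint, then $o(D)=o(E)$.}

If both boundaries are essential in $F$, then $F/D$ and $F/E$ are the same sign, by ($*$). Otherwise we may name the disks so that $\partial D$ bounds a disk $D^* \subset F$ which misses $\partial E$. Then $(F/D)/E$ is defined. If $\partial E$ is essential in $F$, or bounds a disk containing $D^*$, then $(F/D)/E=F/E$. If $\partial E$ bounds a disk disjoint from $D^*$, then $(F/D)/E=(F/E)/D$. In each case $F/D$ and $F/E$ have an outcome in common.

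\medskip
(b) {\it If $D$ and $E$ are on the same side, then $o(D)=o(E)$.}

We induct on $|D \cap E|$, starting from (a). Surger $D$ along a subdisk of $E$, with interior disjoint from $D$, cut off by an innermost loop or outermost arc. At least one of the resulting disks, $D'$, has boundary essential in $F-K$. After a small push $D'$ misses $D$, and $|D' \cap E|<|D \cap E|$. Thus $o(D)=o(D')=o(E)$.

\medskip
(c) {\it If $D$ and $E$ are edge disks on opposite sides which meet only in $K$, then $o(\hat D)=o(\hat E)$.}

If they are disjoint, apply (a). Otherwise they run along adjacent segments of an edge, and $D \cap E$ is one point. Near $D \cup E$ we may take $F$ to be the plane $z=0$ and $K$ the curve $z=x^3-x$, $y=0$, with $D$ and $E$ the two bounded regions between this curve and the $x$-axis. Pushing $F$ across either disk leaves one crossing with the curve. Sliding this crossing along the curve is a $K$-isotopy from $F/\hat D$ to $F/\hat E$.

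\medskip
By (b), there are $K$-disks on both sides, and $o$ takes one value on the upper side and a different value on the lower. By (a) and (c), an upper and a lower $K$-disk must then meet outside $K$. (To apply (a) to an edge disk $E$, use $\hat E$.)
\end{proof}

The next two lemmas will supply forked positions.

\begin{lem}
\label{l:finger}
If a position $F_0$ has an upper compressing disk in $N$, then some position reduces both to $F_0$ and to $+$.
\end{lem}

\begin{proof}
Let $D$ be the disk. Join the points of $D \cap K$ to $\partial D$ by disjoint arcs in $D$. Push a thin finger of $F_0$ along each arc, just past the point of $K$, and call the result $F$. What remains of $D$ misses $K$, so $F$ reduces to $+$. Reducing $F$ along the bases of the fingers gives back $F_0$.
\end{proof}

\begin{lem}
\label{l:product}
If $N=G \times I$ and $H$ is a level surface, then some position reduces to parallel copies of both components of $\partial N$.
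\end{lem}

\begin{proof}
Choose the product structure so that $K$ is vertical near $\partial N$, and so that the finite sets $P_j \subset G$ given by $P_j \times \{j\}=K \cap (G \times \{j\})$, $j=0,1$, are disjoint. Decompose $G$ into a 0-handle $U$, a union $Z$ of 1-handles, and a 2-handle $U'$. The 1-handles are disjoint disks, so we may isotope the decomposition until $Z$ misses the projection of $K$, $P_1 \subset {\rm int}\, U$, and $P_0 \subset {\rm int}\, U'$. For small $\epsilon$, let $F$ and $F'$ be the frontiers of
\[(G \times [0,\epsilon]) \cup (U \times [0,1-\epsilon]) \quad \mbox{and} \quad (G \times [1-\epsilon,1]) \cup (U' \times [\epsilon,1]).\]
Then $F$ reduces along $U \times \{\epsilon\}$ to $G \times \{\epsilon\}$, and $F'$ reduces along $U' \times \{1-\epsilon\}$ to $G \times \{1-\epsilon\}$. Each cube of $Z \times [\epsilon,1-\epsilon]$ misses $K$, and meets $F$ in its bottom and two opposite sides. Pushing $F$ across these cubes is a $K$-isotopy from $F$ to $F'$.
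\end{proof}

\section{Normal Surfaces: Definitions and standard facts}
\label{s:normal}

Let $T$ be a triangulation of $X$, with $i$-skeleton $T^i$. Simplices need not be embedded; we always view a face or tetrahedron before its boundary is identified. An arc in a face is {\it normal} if it joins distinct edges. A {\it normal curve} is a loop of normal arcs on the boundary of a tetrahedron, and its {\it length} is the number of arcs. The {\it pieces} of a surface are the components of its intersections with the tetrahedra.

A closed surface is {\it normal} if each piece is a disk bounded by a normal curve of length 3 or 4. It is {\it almost normal} if there is exactly one exception, which is either an {\it octagon} (a disk bounded by a normal curve of length 8) or two normal disks joined by an unknotted tube. Such a tube is parallel to a segment of an edge joining the two disks. A {\it normal product} is a submanifold $G \times I$ made up of prisms between parallel normal disks.

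The lemmas in this section are standard. Given a family of disjoint normal curves on the boundary of a tetrahedron $\tau$, a {\it chord} of a curve $c$ is a segment of an edge which has both ends on $c$ and whose interior misses the family.

\begin{lem}
\label{l:curves}
If there are no chords, then every curve has length 3 or 4. If $c$ has a chord on each side, then all other curves have length 3, and either $c$ has length 8 or two of its chords share an endpoint.
\end{lem}

\begin{proof}
If two points of an edge lie on the same curve, any other curve passes between them an even number of times. So an innermost such pair bounds a chord. If there is no such pair, each curve crosses only the three or four edges whose ends it separates, once each.

Next, let $\Delta \subset \partial \tau$ be a disk bounded by a normal curve. A segment of an edge properly embedded in $\Delta$ has a vertex on each side, since otherwise an outermost such segment would exhibit a non-normal arc. Hence $c$ and its two chords cut $\partial \tau$ into four disks with one vertex each. Any other curve bounds a disk inside one of these. That disk contains no properly embedded segment, so the curve has length 3. Consecutive points of $c$ on an edge therefore bound chords. If no two chords share an endpoint, $c$ crosses each edge at most twice. It then crosses the four edges whose ends it separates once, and the two edges carrying the chords twice.
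\end{proof}

\begin{lem}
\label{l:ball}
Let $\Sigma$ be a properly embedded surface in a ball, with no closed components. If some component is not a disk, then $\Sigma$ has a compressing disk whose boundary is parallel in $\Sigma$ to a component of $\partial \Sigma$.
\end{lem}

\begin{proof}
Cut the ball along the disk components of $\Sigma$, and choose a resulting ball which contains another component. On its boundary take an innermost curve of the remaining components, and push the disk it bounds inward.
\end{proof}

Suppose a surface $F$ meets the faces only in normal arcs. Then every component of $F \cap T^2$ meets $T^1$, so a loop which is essential in a piece is essential in $F-T^1$. Thus Lemma \ref{l:ball}, applied to pieces, produces $T^1$-compressing disks.

\begin{lem}
\label{l:haken}
{\rm [Haken \cite{haken:61}; cf.\ Jaco-Rubinstein \cite{jr}]} Let $M \subset X$ be irreducible, with normal or almost normal boundary. A closed, two-sided, incompressible surface $S \subset {\rm int}\, M$ with no sphere components is isotopic in $M$ to a normal surface.
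\end{lem}

\begin{proof}
If $\partial M$ has an octagon, or a tube with $M$ on its outside, let $E \subset M$ be an edge disk for that piece within its tetrahedron. Otherwise let $E=\emptyset$. Then $T^2 \cup E$ cuts $M$ into balls, and none of these can contain a component of $S$.

Minimize the weight of $S$, and then the number of loops in which it meets the open faces and $E$. By incompressibility and irreducibility, reduction along a $T^1$-compressing disk is an isotopy, so $S$ has no $T^1$-disks in $M$. There are no loops, since an innermost one could be removed in the same way. An outermost non-normal arc in a face, or an outermost arc in $E$, would cut off an edge disk. (These innermost and outermost disks lie in $M$, because $\partial M$ meets the faces in normal arcs.) So $S$ misses $E$ and meets the faces in normal arcs. By Lemma \ref{l:ball} its pieces are disks.

Consider the curves of $S \cup \partial M$ on the boundary of a tetrahedron. No curve of $S$ has a chord, as this would give an edge disk. Hence either there are no chords, or $\partial M$ has an octagon here, with one chord in $E$ and one outside $M$. By Lemma \ref{l:curves}, $S$ is normal.
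\end{proof}

\section{Almost Normal Surfaces and strong irreducibility in $(N,T^1)$}
\label{s:an}

Now let $N \subset X$ be an irreducible submanifold with normal boundary, and let $K=T^1 \cap N$. The faces cut the exterior of $K$ along disks into balls, so $N-K$ is irreducible. Let $H \subset N$ be as in Section \ref{s:fork}. A $K$-disk $D$ is {\it local} if $D \cap T^2 \subset K$. A local disk lies in one tetrahedron.

\begin{lem}
\label{l:faces}
A position $F$ which is strongly irreducible with respect to $K$ is $K$-isotopic to one which meets the faces only in normal arcs.
\end{lem}

\begin{proof}
A $K$-isotopy which shrinks a lower $K$-compressing disk makes it local. Among all surfaces $F$ in the $K$-isotopy class which have a local lower $K$-disk $E$, and all upper $K$-compressing disks $D$ for them, minimize
\[\left(|\partial D \cap T^2|,\ |F \cap T^2|,\ |D \cap T^2|\right)\]
lexicographically. It is convenient to describe isotopies supported in ${\rm int}\, N-K$ as moving the faces, with $F$, $D$ and $E$ held still.

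First, no loop in an open face bounds a disk in $F-K$ or in $D$. Otherwise an innermost such disk $P$ lies in a tetrahedron, where it cobounds a ball with a disk in the face. This ball misses $K$ and $\partial N$. Also $P$ misses $E$, since $P$ is either a disk piece of $F$ disjoint from $K$, or lies strictly above $F$. Push the face across the ball, to just beyond $P$. Then $E$ remains local and the complexity drops.

Suppose now that $F$ meets some face in a loop or a non-normal arc. An innermost loop, or an outermost non-normal arc if there are no loops, cuts off a disk $C$ in the face. No normal arc of $\partial N$ can enter $C$, so by the previous paragraph $C$ is a $K$-disk. It meets $E$ only in $K$, so it is lower. Therefore $D$ meets $C$, and $D \cap T^2$ is a non-empty collection of arcs.

Let $\delta \subset D$ be a disk cut off by an outermost arc. It touches just one face, from just one side. So we can push $C$ off its face, keeping $C \cap K$ fixed, to get a local lower $K$-disk $C'$ disjoint from $\delta$. Now push the face which touches $\delta$ across $\delta$. The disk $C'$ remains local, and $|\partial D \cap T^2|$ drops by two. This is a contradiction.
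\end{proof}

\begin{lem}
\label{l:local}
Suppose a position $F$ meets the faces only in normal arcs. If $F$ has a $K$-disk on one side, then it has a local $K$-disk on that side. In particular, a normal position has no $K$-disks.
\end{lem}

\begin{proof}
Choose a $K$-compressing disk $D$ on that side with $|\partial D \cap T^2|$ minimal. Remove the loops of $D \cap T^2$ by surgery along innermost disks in the faces; these miss $F \cup \partial N$. If $D$ is still not local, let $\delta \subset D$ be cut off by an outermost arc $\gamma$, lying in a face $\sigma$.

Suppose $\gamma$ joins distinct normal arcs. These have ends on a common edge of $\sigma$. So $\gamma$, subarcs of the two normal arcs, and a segment of that edge bound a disk $Q \subset \sigma$. No normal arc can enter the interior of $Q$. Pushing $\delta \cup Q$ into the tetrahedron containing $\delta$ gives a local edge disk.

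Suppose instead that $\gamma$ has both ends on one normal arc, and let $Q \subset \sigma$ be the disk between them. If $\partial(\delta \cup Q)$ bounded a disk in $F-K$, an isotopy of $\partial D$ across that disk would lower $|\partial D \cap T^2|$. So $\delta \cup Q$ pushes off to a local $K$-compressing disk.

The pieces of a normal surface are disks meeting each edge at most once, so they admit no local $K$-disks.
\end{proof}

\begin{thm}
\label{t:an}
A position $F$ which is strongly irreducible with respect to $K$ is $K$-isotopic to an almost normal surface.
\end{thm}

\begin{proof}
By Lemmas \ref{l:faces} and \ref{l:local} we may assume that $F$ meets the faces in normal arcs, and has local $K$-disks on both sides. No piece is closed, since $F$ does not lie in a ball. Chords will refer to the curves of $F \cup \partial N$. There are two cases.

\medskip
\noindent {\it Case 1. Every piece is a disk.} Then all local $K$-disks are edge disks. Moreover, $F \cup \partial N$ cuts each tetrahedron into balls, so every chord belongs to a local edge disk, whose trace may be any arc in the piece joining the ends of the chord.

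Fix an upper and a lower local disk. Their traces cross, so they lie in one piece $P$, in a tetrahedron $\tau$. There is no chord in any other tetrahedron, since its edge disk would meet these two only in $K$. The curve $\partial P$ has a chord on each side. No two of its chords share an endpoint, since they would give edge disks on opposite sides meeting only at that point. By Lemma \ref{l:curves}, $P$ is an octagon and all other pieces are normal disks.

\medskip
\noindent {\it Case 2. Some piece is not a disk.} By Lemma \ref{l:ball} there is a local $K$-compressing disk $D$, lower say, whose boundary is parallel in a piece $A \subset \tau$ to a component $c$ of $\partial A$. We can isotope $\partial D$ as close to $c$ as we like, and it must still meet every upper $K$-disk. Hence every local upper $K$-disk is an edge disk whose trace lies in $A$ and has an end on $c$. Let $E$ be one, with trace $\alpha$.

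Every local $K$-compressing disk is therefore lower, and meets $E$. Apply Lemma \ref{l:ball} to the other tetrahedra, and to the ball $B$ obtained from $\tau$ by removing a neighborhood of $E$. It follows that all pieces other than $A$ are disks, and that $\alpha$ cuts $A$ into disks. As $A$ lies in a ball it is orientable, so it is an annulus and $\alpha$ is a spanning arc. A system of disks in $B$ is determined up to isotopy by its boundary. Hence $A$ consists of two disks joined by a tube parallel to the segment $E \cap K$.

It remains to see that there are no chords. Suppose $s$ is one, and join its ends by an arc $\beta$ in the corresponding piece. If that piece is $A$, let $\beta$ run close to $\partial A$, in the direction which avoids crossing $\alpha$. Then $\beta$ misses $\partial D$, and meets $\alpha$ at most in $K$. Now $F \cup \partial N \cup E$ cuts every tetrahedron into balls, and $s \cup \beta$ lies on the boundary of one of them. So $\beta$ is the trace of an edge disk. This disk cannot be upper, because of $D$, and cannot be lower, because of $E$. Thus there are no chords, and by Lemma \ref{l:curves} all curves have length 3 or 4.
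\end{proof}

\section{Normalizing the splitting.}

We first combine the preceding sections for a single surface.

\begin{thm}
\label{t:one}
Let $N \subset X$ be irreducible with normal boundary, and let $H \subset {\rm int}\, N$ be a closed, connected, separating surface satisfying $(*)$. Then $H$ is isotopic in $N$ to an almost normal surface in each of these cases:
\begin{enumerate}
\item[(a)] $H$ is compressible to both sides;
\item[(b)] $H$ is compressible and normal;
\item[(c)] $H$ is a level surface of $N=G \times I$, and $N$ is not a normal product.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorems \ref{t:fork} and \ref{t:an} it is enough to find a forked position.

In case (a), shrink a lower compressing disk until it misses $K$. This gives a position $F_0$ with outcome $-$. In case (b), name the sides so that the upper one is compressible, and let $F_0=H$. This is its own outcome, by Lemma \ref{l:local}. In both cases Lemma \ref{l:finger} gives a forked position.

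In case (c), Lemmas \ref{l:product} and \ref{l:local} give a position whose outcomes include normal parallel copies, $G \times \{\epsilon\}$ and $G \times \{1-\epsilon\}$, of the two boundary components. A $K$-isotopy between these would carry $G \times [0,\epsilon]$ to $G \times [0,1-\epsilon]$. Then $N$ would contain no vertex of $T$, and each arc of $K$ would join the two boundary components. A component of the intersection of $N$ with a face is bordered by at most three normal arcs. These would alternate between the two boundary components, so it would be a rectangle between parallel arcs. Hence $N$ would be a normal product. We conclude that the two outcomes differ.
\end{proof}

\begin{thm}
\label{t:main}
Let $M$ ($\neq B^3, S^3$) be an irreducible submanifold of a triangulated 3-manifold $X$, with normal or almost normal boundary. Let $\{F_i\}$ be a strongly irreducible HST splitting of $M$.
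\begin{enumerate}
\item The splitting can be isotoped in $M$, fixing the normal components of $\partial M$, so that all thin levels are normal.
\item Once the thin levels are normal, each non-degenerate thick level is isotopic within its block to an almost normal surface.
\item If $\partial X=\emptyset$, each degenerate thick level is isotopic in $X$ to an almost normal surface.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If a thin level contains an almost normal component of $\partial M$, push that component into the interior. By Theorem \ref{t:st}, we may apply Lemma \ref{l:haken} to the union of the components of thin levels which lie in the interior of $M$. Carry the thick levels along by an ambient isotopy.

(2) Let $F_i$ be a thick level. If $i=n$ and $F_n$ is almost normal, there is nothing to do. Otherwise the block of $F_i$ has normal boundary. If $i=n$, replace $F_n$ by a normal parallel copy inside the block. Now each component $N$ of the block is cut into two compression bodies by a component $H$ of $F_i$. Here $H$ is not a sphere, since $M \neq B^3,S^3$.

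The manifold $N$ is irreducible, because $M$ is and no component of a thin level lies in a ball. Suppose $H$ lay in the interior of a ball $B \subset N$. Then $\partial B$ would lie in one of the two compression bodies, and would bound a second ball there. This would force $M=N=S^3$. Together with strong irreducibility, this shows that $H$ satisfies ($*$).

If $i<n$ and the two sides of $F_i$ are non-trivial, then by strong irreducibility one component of $F_i$ compresses to both sides, and the others have products on both sides. Apply Theorem \ref{t:one}(a) to that component. If $i=n$, some component is compressible, and we apply (b) to it. If both sides are trivial and $F_i$ is not degenerate, some component of the block is not a normal product, and we apply (c) there. In each case the remaining components of $F_i$ are parallel into the boundary of the block, so they can be made normal.

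(3) A degenerate level is isotopic to a normal surface $F$. Take an edge which meets $F$, and follow it from an endpoint $v$ to its first point on $F$. Join $F$ to a small normal sphere around $v$ by a tube parallel to this segment. The result is almost normal. It is isotopic to $F$, since the sphere bounds a ball disjoint from $F$.
\end{proof}

\begin{ex}
\label{e:product}
Let $G$ be a triangulated closed orientable surface of genus $g \ge 1$. Triangulate $X=G \times I$ by cutting the prism over each triangle into three tetrahedra. The submanifold $M=G \times [1/3,2/3]$ has normal boundary, and the levels at heights $1/3$, $1/2$ and $2/3$ form a strongly irreducible HST splitting of it.

In each tetrahedron, the only normal curves missing $\partial X$ are the horizontal ones. So a closed normal surface is a union of level surfaces, and there are no normal spheres. A closed almost normal surface is a union of level surfaces with two of them tubed together, and so has a component of genus $2g$. Hence the thick level is not isotopic to an almost normal surface. After doubling $X$ to make it closed, there is still no such isotopy within $M$.
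\end{ex}

We close with two familiar special cases.

\begin{cor}
{\rm [Rubinstein \cite{rubinstein}, Stocking \cite{stocking}]} A strongly irreducible Heegaard surface $F$ of a closed, irreducible, triangulated 3-manifold other than $S^3$ can be made almost normal.
\end{cor}

\begin{proof}
Apply Theorem \ref{t:main}(2) to $\{\emptyset, F, \emptyset\}$.
\end{proof}

\begin{cor}
{\rm [cf.\ Schleimer \cite{schleimer}]} Let $G$ be a closed connected surface other than a sphere. If $G \times I \subset X$ has normal boundary and is not a normal product, then it contains an almost normal surface isotopic to $G \times \{1/2\}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{t:main}(2) to the levels at heights $0$, $1/2$ and $1$.
\end{proof}

\begin{thebibliography}{BDTS13}

\bibitem[Bac03]{bachman} D.~Bachman, {\it Normalizing Heegaard-Scharlemann-Thompson splittings}, arXiv:math/0309049.

\bibitem[BDTS13]{bdts} D.~Bachman, R.~Derby-Talbot and E.~Sedgwick, {\it Almost normal surfaces with boundary}, Geometry and Topology Down Under, Contemp. Math. 597, Amer. Math. Soc., 2013; arXiv:1203.4632.

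\bibitem[CG87]{cg} A.~Casson and C.~McA.~Gordon, {\it Reducing Heegaard splittings}, Topology Appl. 27 (1987), 275--283.

\bibitem[Hak61]{haken:61} W.~Haken, {\it Theorie der Normalfl\"achen}, Acta Math. 105 (1961), 245--375.

\bibitem[Hak68]{haken:68} W.~Haken, {\it Some results on surfaces in 3-manifolds}, Studies in Modern Topology, Math. Assoc. Amer., 1968, 39--98.

\bibitem[HAM08]{hm} C.~Hog-Angeloni and S.~Matveev, {\it Roots in 3-manifold topology}, Geom. Topol. Monogr. 14 (2008), 295--319.

\bibitem[JR03]{jr} W.~Jaco and J.~H.~Rubinstein, {\it 0-efficient triangulations of 3-manifolds}, J. Differential Geom. 65 (2003), 61--168.

\bibitem[Joh10]{johnson} J.~Johnson, {\it Calculating isotopy classes of Heegaard splittings}, arXiv:1004.4669.

\bibitem[Kin03]{king} S.~King, {\it Almost normal Heegaard surfaces}, arXiv:math/0303377.

\bibitem[McC91]{mccullough} D.~McCullough, {\it Virtually geometrically finite mapping class groups of 3-manifolds}, J. Differential Geom. 33 (1991), 1--65.

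\bibitem[New42]{newman} M.~H.~A.~Newman, {\it On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. 43 (1942), 223--243.

\bibitem[Rub97]{rubinstein} J.~H.~Rubinstein, {\it Polyhedral minimal surfaces, Heegaard splittings and decision problems for 3-dimensional manifolds}, Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 1--20.

\bibitem[Sch98]{scharlemann} M.~Scharlemann, {\it Local detection of strongly irreducible Heegaard splittings}, Topology Appl. 90 (1998), 135--147.

\bibitem[Sch01]{schleimer} S.~Schleimer, {\it Almost normal Heegaard splittings}, Ph.D. thesis, University of California, Berkeley, 2001.

\bibitem[ST94]{st} M.~Scharlemann and A.~Thompson, {\it Thin position for 3-manifolds}, Contemp. Math. 164 (1994), 231--238.

\bibitem[Sto00]{stocking} M.~Stocking, {\it Almost normal surfaces in 3-manifolds}, Trans. Amer. Math. Soc. 352 (2000), 171--207.

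\bibitem[Tho94]{thompson} A.~Thompson, {\it Thin position and the recognition problem for $S^3$}, Math. Res. Lett. 1 (1994), 613--630.

\end{thebibliography}

\end{document}
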